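\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\req}{\mathsf{req}}
\newcommand{\ack}{\mathsf{ack}}

\title{On the Smoothed Complexity of Hartigan's $k$-Means Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lloyd's method and Hartigan's method are the two classical local search heuristics for $k$-means. Both take exponential time in the worst case. Lloyd's method has polynomial smoothed complexity, and Telgarsky and Vattani conjectured the same for Hartigan's method. The best known bound, due to Manthey and van Rhijn, is $k^{12kd}\,\mathrm{poly}(n,k,d,1/\sigma)$ for $n$ points in $\R^d$ under Gaussian noise of standard deviation $\sigma$.

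We disprove the conjecture. For every $\sigma\in(0,1]$ we give an instance with $n,d\le k^{O(1)}$ whose perturbation has, with high probability, a clustering from which \emph{every} pivot rule makes $2^{\Omega(k)}$ moves. We also show that $k^9$ independent Gaussian points in the plane admit an improving sequence of length $2^{\Omega(k)}$. In the plane, the known upper bound is therefore tight up to a factor $O(\log k)$ in the exponent.
\end{abstract}

\section{Introduction}

The $k$-means objective is usually optimized by local search, and the usual heuristics stop far sooner than their worst-case bounds suggest. Smoothed analysis \cite{ST} explains such behavior when the bad instances are destroyed by a small random perturbation. We show that this explanation fails for one of the standard heuristics.

Let $X$ be a set of $n$ points in $\R^d$. For $C\subseteq X$ with mean $\mu(C)$, let $\cost(C)=\sum_{x\in C}\norm{x-\mu(C)}^2$. The $k$-means problem asks for a partition of $X$ into nonempty clusters $C_1,\dots,C_k$ that minimizes $\Phi=\sum_i\cost(C_i)$. Lloyd's method repeatedly assigns all points to their nearest means. Hartigan's method \cite{Har,HW}, also called the Hartigan--Wong method, moves one point at a time and takes into account how the move shifts the means.

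\begin{definition}[Hartigan's Method]
A \emph{move} transfers one point to another cluster. It is \emph{improving} if it strictly decreases $\Phi$. Hartigan's method starts from a given clustering and makes improving moves until none exists. A \emph{pivot rule} chooses among the improving moves.
\end{definition}

\begin{definition}[Smoothed Complexity]
The \emph{$\sigma$-perturbation} of a list of points adds an independent $\cN(0,\sigma^2I_d)$ vector to each point. The \emph{smoothed complexity} of Hartigan's method is the maximum, over lists of $n$ points in $[0,1]^d$, of the expected length of the longest sequence of improving moves on the perturbed points.
\end{definition}

For Lloyd's method the corresponding quantity, again with the worst initial clustering, is polynomial in $n,k,d$ and $1/\sigma$ \cite{AMR}. Telgarsky and Vattani \cite{TV} conjectured that Hartigan's method also has polynomial smoothed complexity. As a step toward this conjecture, Manthey and van Rhijn \cite{MR} proved the bound $k^{12kd}\,\mathrm{poly}(n,k,d,1/\sigma)$.

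\subsection{Our results}

The conjecture is false, even for noise of constant size, and no choice of pivot rule restores it.

\begin{theorem}\label{thm:all}
For every large $k$ and every $\sigma\in(0,1]$, there are $n$ points in $[0,1]^d$, with $n,d\le k^{O(1)}$ independent of $\sigma$, for which the following holds. With probability $1-o(1)$, their $\sigma$-perturbation has a $k$-clustering from which every sequence of improving moves that ends in a local optimum has length at least $2^{\lfloor (k-5)/20\rfloor}$.
\end{theorem}

If we ask only for one long sequence, then two dimensions suffice and the input can be pure noise.

\begin{theorem}\label{thm:plane}
Let $n\ge k^9$. With probability $1-o(1)$, a set of $n$ independent standard Gaussian points in $\R^2$ admits a sequence of at least $2^{\lfloor(k-5)/2\rfloor}$ improving moves between $k$-clusterings.
\end{theorem}

Up to translation and scaling, these points are the $\sigma$-perturbation of $n$ copies of one point, for any $\sigma>0$. Together with \cite{MR}, this places the planar smoothed complexity between $2^{\Omega(k)}$ and $2^{O(k\log k)}$ whenever $n\ge k^9$ and $n,1/\sigma\le k^{O(1)}$.

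\begin{remark}
In both theorems the initial clustering depends on the perturbed points, which the upper bounds of \cite{AMR,MR} also allow. The theorems do not concern random initializations or constant $k$. We have not optimized the polynomials, and those in Theorem~\ref{thm:all} have large degree.
\end{remark}

Our approach resembles an idea of Deshpande, Louis and Singh \cite{DLS}. They study \emph{$\alpha$-center proximal} clusterings, in which each point is nearer to its own mean than to any other mean by a factor $\alpha>1$. This gap gives a margin, so approximate means reproduce every assignment exactly. Suitable approximate means are then found among the means of subsets of a random sample.

We use two analogous steps to prove a lower bound. We design a slow process in which every decision has a margin, although an exponentially small one. A sample of polynomial size has exponentially many subsets, so some subset mean is accurate enough even for this margin. The subsets are chosen after the perturbation, and we use them to cancel its effect on the few points that move.

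\subsection{Related Work}

\paragraph{Hartigan's Method and Center Proximity}
Telgarsky and Vattani \cite{TV} observed that Hartigan's rule compares two distances up to a factor determined by the cluster sizes, so its decision boundaries are spheres. The same spheres give the margin used in \cite{DLS}. All the clusterings visited in Theorem~\ref{thm:all} are center proximal, and hence are fixed points of Lloyd's method (Remark~\ref{rem:prox}).

\paragraph{Worst-Case Lower Bounds}
Vattani \cite{Vat} gave an exponential lower bound for Lloyd's method in the plane. The work closest to ours is \cite{MR}, which gives an exponentially long sequence of Hartigan moves on the line, without noise and with a chosen pivot rule. Both use a chain of gadgets in which each gadget triggers the next one twice, and we borrow this pattern. Instances on which every improving sequence is long are known for Max-Cut \cite{SY,MT}. Our construction with this property uses the request--acknowledge handshake of asynchronous circuits.

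\paragraph{Smoothed Analysis of Local Search}
Single-vertex local search for Max-Cut has quasi-polynomial smoothed complexity \cite{ER}, and polynomial smoothed complexity on complete graphs \cite{ABPW}. Michel and Scott \cite{MS} proved a superpolynomial smoothed lower bound when three vertices may move at once. To our knowledge, no superpolynomial smoothed lower bound was known for Hartigan's method.

\paragraph{Random Subset Sums}
Lueker \cite{Lue} showed that the subset sums of random numbers approximate a given target with exponentially small error. Lemma~\ref{lem:sample} is a variant, proved by the standard second moment method, in which the target may depend on the subset.

\subsection{Notation}
We write $\norm{\cdot}$ for the Euclidean norm. Asymptotic notation refers to $k\to\infty$ and hides absolute constants. For a symmetric array $a=(a_{xy})_{x\neq y}$, we write $a(C)$ for the sum of $a_{xy}$ over the unordered pairs in $C$.

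\section{Geometric Properties of Hartigan Moves}

When $a_{xy}=\norm{x-y}^2$, we have $\cost(C)=a(C)/|C|$. We use this formula to define $\cost$ and $\Phi$ for any symmetric array $a$. Replacing $a$ by $\Delta+\eta a$, for constants $\Delta$ and $\eta>0$, replaces $\Phi$ by $\Delta(n-k)/2+\eta\Phi$. This does not change which moves between $k$-clusterings are improving.

For a set $P$ of $m$ points and $x\notin P$, define the \emph{insertion cost}
\begin{equation}\label{eq:ins}
c(x,P)=\cost(P\cup\{x\})-\cost(P)=\frac1{m+1}\Big(\sum_{z\in P}a_{xz}-\frac{a(P)}m\Big).
\end{equation}
In the Euclidean case $c(x,P)=\frac m{m+1}\norm{x-\mu(P)}^2$. Prescribing an insertion cost thus means placing $\mu(P)$ on a given sphere around $x$.

\begin{proposition}\label{prop:cost}
If $|P|=m$ and $T$ is disjoint from $P$, then
\[
\cost(P\cup T)=\cost(P)+\sum_{x\in T}c(x,P)+\frac1{m+|T|}\sum_{\{x,y\}\subseteq T}\big(a_{xy}-c(x,P)-c(y,P)\big).
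\]
\end{proposition}

\begin{proof}
By \eqref{eq:ins}, $\sum_{z\in P}a_{xz}=(m+1)c(x,P)+\cost(P)$. Hence
\[
a(P\cup T)=(m+|T|)\cost(P)+(m+1)\sum_{x\in T}c(x,P)+a(T).
\]
Divide by $m+|T|$, and note that each $x\in T$ lies in $|T|-1$ pairs.
\end{proof}

We have no control over the noise in $a_{xy}$. However, $a_{xy}$ appears only through $a_{xy}-c(x,P)-c(y,P)$. If the pairs of moving points that ever share a cluster form a tree, then the insertion costs can cancel this noise one edge at a time.

\subsection{Approximate Means Suffice for Exact Simulation}

\begin{definition}[Tree System]
A \emph{tree system} consists of a rooted tree, whose vertices are called \emph{mobile points}, and a set of \emph{sites}. Each mobile point $p$ lists some sites and gives them distinct \emph{heights} $h(p,S)\in\{0,\dots,5\}$.

A \emph{configuration} puts each mobile point at a site on its list, so that any two points at the same site are parent and child. The \emph{value} of $p$ at $S$ is $h(p,S)-10$ if its parent is at $S$, and $h(p,S)$ otherwise. A \emph{step} passes from one configuration to another by moving one point and strictly decreasing the value of that point.

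The system is \emph{$k$-small} if it has fewer than $k$ sites, the tree has depth at most $k$, and every site is listed by between one and six points.
\end{definition}

To realize a system, we identify its mobile points with data points and give each site $S$ a \emph{base} $P_S$ of $m$ other data points. The bases are disjoint. A configuration then defines a clustering: each site gives the cluster consisting of its base and the mobile points at it, and all remaining points lie in fixed additional clusters.

Fix $\lambda>0$ and a real number $g_{\rm root}$. Let $\lambda_p=\lambda\cdot100^{-\mathrm{depth}(p)}$, and for each child $q$ of $p$ define
\begin{equation}\label{eq:g}
g_q=a_{pq}-g_p+10(m+2)\lambda_q .
\end{equation}
The \emph{target} of $p$ at $S$ is $c^*(p,S)=g_p+\lambda_ph(p,S)$. We call the bases \emph{tuned} if, whenever $p$ lists $S$,
\[
|c(p,P_S)-c^*(p,S)|\le\varepsilon,\qquad\text{where }\varepsilon=\tfrac1{10}\min_q\lambda_q .
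\]

\begin{proposition}\label{prop:sim}
Suppose that $m\ge6000$ and the bases are tuned. Then a move between two configurations is improving if and only if it is a step.
\end{proposition}

\begin{proof}
A tree has no triangles, so each site holds at most two mobile points. By Proposition~\ref{prop:cost}, $\Phi$ is the sum of a constant, the insertion costs of the mobile points, and one interaction term for each parent $p$ and child $q$ at a common site $S$. By \eqref{eq:g}, this term is
\[
\frac{a_{pq}-c(p,P_S)-c(q,P_S)}{m+2}=-10\lambda_q+e,\qquad
|e|\le\frac{5\lambda_p+5\lambda_q+2\varepsilon}{m+2}\le\frac{\lambda_q}{10}.
\]

Now let a point $p$ move, and let $D$ be the change in its value. Its heights are distinct and at most $5$, so $D$ is a nonzero integer. The change in $\Phi$ equals $\lambda_pD$ up to three errors. The two insertion costs of $p$ contribute at most $2\varepsilon\le0.2\lambda_p$. The interaction with its parent occurs in at most one of the two configurations and contributes at most $0.1\lambda_p$. There are at most two interactions with its children, each of size at most $0.101\lambda_p$. The total error is less than $\lambda_p$, so the change in $\Phi$ has the sign of $D$.
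\end{proof}

We construct tuned bases in Section~\ref{sec:sampling} and slow systems in Section~\ref{sec:lower}. Given these, the theorems follow.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Take the system of Proposition~\ref{prop:one} with $\ell=\lfloor(k-5)/2\rfloor$. By Proposition~\ref{prop:plane}, it has tuned bases with probability $1-o(1)$. By Proposition~\ref{prop:sim}, all its steps are then improving moves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take the system of Proposition~\ref{prop:every} with $\ell=\lfloor(k-5)/20\rfloor$. It is $k$-small. Apply Proposition~\ref{prop:high} and start at the clustering of the initial configuration. Every improving sequence is a sequence of steps, and it reaches a local optimum only when no step is available. This takes at least $2^\ell$ moves.
\end{proof}

\section{Sampling}\label{sec:sampling}

Throughout this section, $r=k^3$ and $\delta=e^{-r/48}$.

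\begin{lemma}\label{lem:sample}
Let $1\le t\le6$, and let $\zeta_1,\dots,\zeta_r$ be independent $\cN(0,I_t)$ vectors. For each $s\in\{\pm1\}^r$, fix $\tau_s\in[-6,6]^t$. With probability at least an absolute constant $p_0>0$, some $s$ satisfies
\[
\Big\|r^{-1/2}\sum_js_j\zeta_j-\tau_s\Big\|_\infty\le\delta .
\]
\end{lemma}

\begin{proof}
By Hoeffding's inequality, for each $s$ at most a $2e^{-r/8}$ fraction of the vectors $s'$ have $|\langle s,s'\rangle|>r/2$. Greedy selection therefore gives a set $\mathcal S$ of at least $e^{r/8}/2$ sign vectors with pairwise inner products in $[-r/2,r/2]$. Let $Y$ count the successful $s\in\mathcal S$, and let $V=|\mathcal S|(2\delta)^t$. Then $V\ge1$.

Each vector $r^{-1/2}\sum_js_j\zeta_j$ is standard Gaussian. Its density on $[-7,7]^t$ is at least an absolute constant $\kappa\in(0,1)$, so $\E Y\ge\kappa V$. For distinct $s,s'\in\mathcal S$, the joint density of the two vectors is at most $(2\pi\sqrt{3/4})^{-t}\le1$. Hence $\E Y^2\le\E Y+V^2$, and
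\[
\Pr[Y>0]\ge\frac{(\E Y)^2}{\E Y^2}\ge\frac1{\kappa^{-1}+\kappa^{-2}}.\qedhere
\]
\end{proof}

\subsection{Gaussian Points in the Plane}

\begin{proposition}\label{prop:plane}
Consider a $k$-small system whose tree is a path, and in which each site is listed by one point or by a parent and its child. With probability $1-o(1)$, a set of $n\ge k^9$ independent $\cN(0,I_2)$ points contains mobile points and tuned bases of size $m=r$ for this system.
\end{proposition}

\begin{proof}
Let $\rho=m^{-1/2}$ and $\theta=k^{-2}$. Each of the discs of radius $\theta\rho$ around $(\rho,0)$ and $(0,\rho)$ has probability $\Omega(k^{-7})$. With probability $1-o(1)$, each disc contains more than $k$ points from the first half of the sample. Choose the mobile points of even depth in the first disc and those of odd depth in the second. We condition on the first half from now on.

Set $g_{\rm root}=\rho^2$ and $\lambda=\theta\rho^2/m$. Every tree edge has $a_{pq}=(2+O(\theta))\rho^2$, so \eqref{eq:g} shows that all targets are $(1+O(1/k))\rho^2$. A base meets the target of $p$ exactly when its mean lies on a circle of radius $(1+o(1))\rho$ around $p$. If two points list $S$, their distance is $(\sqrt2+o(1))\rho$, so their circles intersect. Hence each site $S$ has a point $\mu_S$, with $\norm{\mu_S}\le3\rho$, that meets all its targets exactly.

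From the second half of the sample, reserve $k$ disjoint \emph{pools} for each site. A pool consists of $2r$ points $z_j^{\pm}$, $j\le r$. This uses at most $2k^5$ points. For $s\in\{\pm1\}^r$, let $P_s=\{z_j^{s_j}:j\le r\}$. The vectors $\beta_j=(z_j^++z_j^-)/\sqrt2$ and $\zeta_j=(z_j^+-z_j^-)/\sqrt2$ are independent standard Gaussians, and
\[
\sqrt{2r}\,\mu(P_s)=r^{-1/2}\sum_j\beta_j+r^{-1/2}\sum_js_j\zeta_j .
\]
With constant probability the first term on the right lies in $[-1,1]^2$. Since $3\sqrt2+1<6$, Lemma~\ref{lem:sample} then gives, with probability at least $p_0$, an $s$ with $\norm{\mu(P_s)-\mu_S}\le\delta\rho$. The insertion costs of this base are within $3\delta\rho^2$ of their targets. For large $k$ this is less than $\varepsilon$, since $\varepsilon\ge100^{-k}\lambda/10$.

The pools are independent, so every site has a successful pool with probability $1-ke^{-\Omega(k)}$. The unused points fill the remaining clusters.
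\end{proof}

\subsection{Perturbed Instances in High Dimension}

In the plane the points of the bases may have improving moves, which our sequence ignores. For Theorem~\ref{thm:all} we must exclude every unintended move.

\begin{proposition}\label{prop:high}
For every $k$-small system and every $\sigma\in(0,1]$, there are $n$ points in $[0,1]^d$, with $n,d\le k^{O(1)}$ independent of $\sigma$, for which the following holds. With probability $1-o(1)$, their $\sigma$-perturbation has a realization with $k$ clusters in which the improving moves from each configuration are exactly the steps.
\end{proposition}

We first show that we may design the array of squared distances freely. We use the following theorem of Jiang and Li \cite{JL} and of Bubeck, Ding, Eldan and R\'acz \cite{BDER}. Let $G$ be an $n\times D$ matrix of independent standard Gaussians. Let $Z$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent, $\cN(0,2)$ on the diagonal and $\cN(0,1)$ above it. If $D/n^3\to\infty$, then the total variation distance between $(GG^{\mathsf T}-DI)/\sqrt D$ and $Z$ tends to $0$.

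\begin{lemma}\label{lem:embed}
Let $b$ be a symmetric array on $n$ indices with $|b_{xy}|\le R$, where $R\ge n$ is an integer and $n\to\infty$. For each $\sigma\in(0,1]$ there are $n$ points in $[0,1]^d$, with $d=O(R^{14})$ independent of $\sigma$, and constants $\eta>0$ and $\Delta\ge\eta R^7$, with the following property. Write the squared distances after perturbation as $\Delta+\eta a_{xy}$. Then $a$ is within total variation distance $o(1)$ of the array
\begin{equation}\label{eq:model}
b_{xy}+\chi_x+\chi_y+\xi_{xy},
\end{equation}
where all $\chi_x\sim\cN(0,1/2)$ and $\xi_{xy}\sim\cN(0,1)$ are independent.
\end{lemma}

\begin{proof}
Let $\eta=2\sigma^2R^7$. We use two blocks of coordinates. The first has $D=R^{14}$ coordinates, all zero before the perturbation. By the cited theorem, up to total variation distance $o(1)$, its contribution to the squared distances is
\[
2\sigma^2D+\sigma^2\sqrt D\,(Z_{xx}+Z_{yy}-2Z_{xy})=\eta R^7+\eta(\chi_x+\chi_y+\xi_{xy}).
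\]

For the second block, give each pair $\{x,y\}$ a coordinate in which $x$ and $y$ equal $\sqrt{\eta(R-b_{xy})/2}$ and all other points are zero. Give each point a private coordinate that raises its squared norm to $\eta nR$. The squared distances are now $\eta(2n-1)R+\eta b_{xy}$. Replace each coordinate by $J=2R^9\ge\eta nR$ copies, scaled by $J^{-1/2}$. This preserves distances and puts the points in $[0,1]^{D'}$, with $D'\le2R^{11}$.

The perturbation of the second block adds $2\sigma^2D'+\eta E_{xy}$ to each squared distance, where $\E E_{xy}=0$ and
\[
\E E_{xy}^2\le\frac{8\sigma^2\cdot2\eta nR+8\sigma^4D'}{\eta^2}\le\frac{12}{R^3}.
\]
Thus $\E\sum E_{xy}^2\le12/R$. The vector $E$ is independent of the first block. Shifting the standard Gaussian vector $\xi$ by $E$ changes its law by at most $\E\norm E=o(1)$ in total variation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
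By Lemma~\ref{lem:embed}, it suffices to prove the conclusion when $a$ is the array \eqref{eq:model}, for some $b$ whose size and entries are $k^{O(1)}$.

Let $m=2r$ and $\Gamma=\frac1m\mathbb Z\cap[-m,m]$. Let $T_S$ be the set of mobile points that list $S$. All other points come in pairs of \emph{twins}, of two kinds.
\begin{itemize}
\item For each site $S$ and each $\gamma\in\Gamma^{T_S}$ there are $k$ \emph{pools of type $(S,\gamma)$}. A pool consists of $2r$ twin pairs $Q_j^\pm$, $j\le r$. Its candidate bases are the sets $P_s=\bigcup_jQ_j^{s_j}$, for $s\in\{\pm1\}^r$.
\item Each cluster that does not correspond to a site has one twin pair of \emph{guards}.
\end{itemize}
Since $|T_S|\le6$, we have $n\le k^{O(1)}$. Let $W=10n^2m^2$ and $b=Wb'+b''$, where the entries not shown below are zero.
\begin{center}
\begin{tabular}{l|c|c}
pair & $b'$ & $b''$\\\hline
two twins & $-1$ & $0$\\
$p\in T_S$ and a point in a pool of type $(S,\gamma)$ & $-1/(2m)$ & $\gamma_p$\\
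a mobile point and a guard & $n$ & $0$\\
two mobile points that are not parent and child & $0$ & $m^2$
\end{tabular}
\end{center}
With probability $1-o(1)$, all $|\chi_x|$ and $|\xi_{xy}|$ are at most $k$. Set $g_{\rm root}=0$ and $\lambda=1/m$. Tree edges then have $|a_{pq}|\le3k$, and \eqref{eq:g} gives $|c^*(p,S)|\le5k^2$.

\begin{claim}\label{cl:tune}
With probability $1-o(1)$, there are tuned bases, with each $P_S$ a candidate base from a pool of $S$.
\end{claim}

Choose these bases, and put each unused twin pair in a cluster with guards.

\begin{claim}\label{cl:stay}
If all $|\chi_x|,|\xi_{xy}|\le k$, then every improving move from a configuration leads to a configuration.
\end{claim}

The two claims and Proposition~\ref{prop:sim} give the result.
\end{proof}

\subsubsection{Proof of Claims}

\begin{proof}[Proof of Claim~\ref{cl:tune}]
Condition on all the $\chi_x$ and on the $\xi_{pq}$ between mobile points, and assume that they are bounded by $k$. This fixes the targets. For a site $S$, choose $\gamma\in\Gamma^{T_S}$ such that
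\[
|(m+1)c^*(p,S)-m(\gamma_p+\chi_p)|\le1\qquad\text{for all }p\in T_S .
\]
This is possible because $m=2k^3$ and the targets are $O(k^2)$.

Fix a pool of type $(S,\gamma)$, and write $\sum_{z\in Q_j^\pm}\xi_{pz}=\beta_{j,p}\pm\zeta_{j,p}$. The variables $\beta_{j,p}$ and $\zeta_{j,p}$ are independent standard Gaussians. They are also independent of the entries of $\xi$ inside the pool. The terms containing $W$ cancel in \eqref{eq:ins}, which gives
\[
(m+1)c(p,P_s)=m(\gamma_p+\chi_p)+\frac1m\sum_{z\in P_s}\chi_z-\frac{\xi(P_s)}m+\sum_j\beta_{j,p}+\sum_js_j\zeta_{j,p}.
\]
The second term on the right is at most $k\le\sqrt r$ in absolute value. The third is a centered Gaussian of variance at most $1/2$. It is therefore at most $\sqrt r$ in absolute value for all $s$ simultaneously, except with probability $2^r\cdot2e^{-r}$. With constant probability, the fourth is at most $\sqrt r$ in absolute value for every $p\in T_S$.

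Condition on these terms and assume the three bounds. The value of $r^{-1/2}\sum_js_j\zeta_j$ that would meet the targets exactly is then a fixed vector $\tau_s\in[-4,4]^{T_S}$. By Lemma~\ref{lem:sample}, with probability at least $p_0$ some $P_s$ meets all its targets within $\delta\sqrt r/(m+1)\le\varepsilon$.

The $k$ pools of this type succeed independently, each with constant probability. A union bound over the sites finishes the proof.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:stay}]
Write $\Phi=W\Phi'+\Phi''$, where $\Phi'$ is the objective of $b'$. The array $a-Wb'$ has entries bounded by $2m^2$, so a move changes $\Phi''$ by at most $2nm^2$. Hence a move that raises $\Phi'$ by at least $1/(2n)$ is not improving.

Let $\nu(C)=b'(C)+|C|/2$, so that $\Phi'=-k/2+\sum_C\nu(C)/|C|$. We have $\nu(C)=0$ when $C$ is a union of twin pairs, and also when $C$ is a base $P_S$ together with any subset of $T_S$. In particular, $\nu$ vanishes on every cluster of a configuration.

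Moving a twin raises $\nu$ by at least $1/2$ in its old cluster and by at least $1/2-1/m$ in its new one. Moving a mobile point to a cluster that it does not list leaves $\nu=0$ in its old cluster. In its new cluster, $\nu$ becomes $1/2$ at a site, and at least $1/2+2n-n/(2m)$ in a cluster with guards. Each of these moves raises $\Phi'$ by at least $1/(2n)$.

In the remaining case, a mobile point $p$ moves to a listed site that holds a mobile point $q$ not adjacent to $p$ in the tree. Apply Proposition~\ref{prop:cost} to the two clusters involved. All insertion costs are $O(k^2)$, as are the entries of $a$ on tree edges, whereas $a_{pq}\ge m^2-3k$. So $\Phi$ increases by at least $m^2/(m+3)-O(k^2)>0$.
\end{proof}

\begin{remark}\label{rem:prox}
The clustering of every configuration is $(1+\frac1{5n})$-center proximal. Indeed, let $x\in C$ and let $C'$ be another cluster. By the proof of Proposition~\ref{prop:sim}, no move gains more than $16\lambda\eta\le\eta$ in the Euclidean instance. Thus
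\[
\tfrac{|C|}{|C|-1}\norm{x-\mu(C)}^2-\tfrac{|C'|}{|C'|+1}\norm{x-\mu(C')}^2\le\eta .
\]
All squared distances are within $2R\eta$ of $\Delta$, so $\norm{x-\mu(C)}^2\ge\Delta/4-3R\eta\ge2n\eta$. It follows that $\norm{x-\mu(C')}^2\ge(1+\frac1{2n})\norm{x-\mu(C)}^2$.
\end{remark}

\section{Lower Bound}\label{sec:lower}

It remains to construct slow tree systems. This section is purely combinatorial.

\subsection{A Long Sequence of Steps}

\begin{proposition}\label{prop:one}
For every $\ell$ there is a tree system with $2\ell+4$ sites that admits a sequence of at least $2^\ell$ steps. Its tree is a path of depth $\ell$, and each site is listed by one point or by a parent and its child.
\end{proposition}

\begin{proof}
The points are $x_0,\dots,x_\ell$, and $x_i$ is the parent of $x_{i-1}$. The point $x_i$ lists $A_{i+1},B_{i+1},A_i,B_i$, with heights $5,4,1,0$, and starts at $B_{i+1}$.

We define a sequence $\mathrm{Trip}(i)$. It applies when $x_i$ is at $A_{i+1}$ or $B_{i+1}$ without its parent, and $x_j$ is at $B_{j+1}$ for all $j<i$.
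\begin{enumerate}
\item Move $x_i$ to $A_i$. If $i>0$, run $\mathrm{Trip}(i-1)$ and then move $x_{i-1}$ to $A_i$.
\item Move $x_i$ to $B_i$. If $i>0$, run $\mathrm{Trip}(i-1)$ and then move $x_{i-1}$ to $B_i$.
\end{enumerate}
By induction, both recursive calls apply, and $\mathrm{Trip}(i)$ ends with $x_i$ at $B_i$ and with $x_j$ at $B_{j+1}$ for all $j<i$. The value of $x_i$ falls from at least $4$ to $1$, and then to $0$. Each of the two stated moves of $x_{i-1}$ takes its value from $0$ to a negative number. So all the moves are steps, and $\mathrm{Trip}(\ell)$ has at least $2^\ell$ of them.
\end{proof}

\subsection{On the Length of All Sequences}

In the previous system a point can skip a site, or leave it before its child has reacted. We now add points that prevent both shortcuts.

\begin{proposition}\label{prop:every}
For every $\ell\ge1$ there is a tree system with $20\ell+4$ sites and depth at most $2\ell+10$, in which each site is listed by between one and six points, with the following property. From some initial configuration, every maximal sequence of steps has length at least $2^\ell$.
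\end{proposition}

\paragraph{Construction:} There are stages $0,\dots,\ell$. When we discuss stage $i$, the superscripts $-$ and $+$ refer to stages $i-1$ and $i+1$. Each stage $i\ge1$ has named sites $F,N,A,M,B,L,H,K$ and two main points.
\begin{itemize}
\item The point $x$ lists $F,N,A,M,B$, with heights $5,3,2,1,0$. Its parent is $y^+$.
\item The point $y$ lists $A,B,F^-$, with heights $4,5,0$. Its parent is $x$.
\end{itemize}
The stage also has two \emph{wires}, $u_1,\dots,u_{11}$ and $v_1,\dots,v_{12}$. Each wire runs along a sequence of sites $S_0,S_1,\dots$, given below. Every $*$ is a new private site.
\[
\begin{array}{c|ccccccccccccc}
j&0&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
u&N&*&L&*&*&A&*&*&H&*&K&M&\\
v&M&*&L&*&*&B&*&*&H&*&K&H^+&L^+
\end{array}
\]
Point $j$ of a wire lists $S_{j-1}$ with height $5$ and $S_j$ with height $0$. Its parent is point $j-1$, where $x$ serves as point $0$ of both wires.

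In stage $\ell$, the point $x$ is the root, and $H^+,L^+$ are two additional sites. Stage $0$ consists only of $v_{10},v_{11},v_{12}$, with $(S_9,\dots,S_{12})=(F,*,H^+,L^+)$ and with $y^+$ as the parent of $v_{10}$. The stated bounds on the sites, the lists and the depth follow by counting.

A wire point is \emph{on}, or $1$, at its site of even index, and \emph{off}, or $0$, at its site of odd index. Point $0$ is on when it is at $S_0$. By the choice of heights, \emph{a step of a wire point copies the state of its parent}. Such a step is available whenever the two states differ, unless a point not adjacent to it in the tree occupies the destination.

For each stage, let $\ack=v_{12}$, and let $\req=1$ exactly when $y^+$ is not at $F$. Thus stage $\ell$ always has $\req=1$, and in stage $0$ the point $v_{10}$ copies $\req$. Initially every $x$ is at $F$, every $y$ is at $F^-$, and all wire points are off.

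\paragraph{Proof Overview:} On a request, $x$ travels through $N,A,M,B$. At $A$, and again at $B$, it draws $y$ away from $F^-$, which sends a request to the stage below. The wires keep $x$ waiting until that stage has answered. So every answer of a stage requires two answers of the stage below.

\medskip
Points that are not adjacent in the tree cannot share a site. Hence every configuration satisfies the following in each stage $i\geq1$.
\begin{itemize}
\item[(E1)] If $x$ or $y$ is at $A$, then $u_5=u_6=1$. If $x$ or $y$ is at $B$, then $v_5=v_6=1$. If $x$ is at $M$, then $u_{11}=1$.
\item[(E2)] If $\ack^-=1$, then points $2$ and $3$ of both wires are off. If $\ack^-=0$, then points $8$ and $9$ of both wires are off.
\item[(E3)] If $v_{10}=1$, then $u_{11}=0$.
\end{itemize}
We regard $u$ and $v$ as binary words, and write $0^*$ and $1^*$ for possibly empty runs. By (E2), a wire of the form $1^*0^*$ is off from point $8$ onward.

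\begin{lemma}\label{lem:inv}
In every reachable configuration, the word $(\req,v_{10},v_{11},v_{12})$ of stage $0$ is monotone, and every other stage satisfies the row below that is indexed by the site of $x$.
\[
\begin{array}{c|c|c|c|c|c}
x&u&v&\text{site of }y&\text{stage below}&\text{this stage}\\\hline
F&0^{11}&0^*1^*&F^-\text{ or }B&\req^-\le\ack^-&(\req,\ack)\ne(1,1)\\
N&1^*0^*&0^{12}&F^-&&\req=1\\
A&0^*1^*0^*&0^{12}&F^-\text{ or }A&\ack^-\le\req^-&\req=1\\
M&0^30^*1^*&1^*0^*&F^-\text{ or }A&\req^-\le\ack^-&\req=1\\
B&0^90^*1^*&0^*1^*0^*&F^-\text{ or }B&\ack^-\le\req^-&(\req,\ack)\ne(0,0)
\end{array}
\]
Moreover, in any sequence of steps from the initial configuration, $\ack^-$ turns on at least twice as often as $\ack$ does.
\end{lemma}

\begin{proof}
The initial configuration satisfies row $F$ in every stage. We check that each kind of step preserves the statement.

\emph{Steps of wire points.} Copying a parent preserves each of the listed forms, because point $0$ is on for $u$ only in row $N$ and for $v$ only in row $M$. It also preserves monotonicity in stage $0$.

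The bit $\ack$ can turn on only if $v_{11}v_{12}=10$. This forces row $B$, where then $\req=1$. It can turn off only if $v_{11}v_{12}=01$. Row $B$ is then impossible because $v_6=1$ there, so we are in row $F$ and $\req=0$. Thus a change of $\ack$ always makes it equal to $\req$, and by monotonicity the same holds in stage $0$. The change therefore preserves the last column in this stage and the fifth column in the stage above.

\emph{Steps of $y$.} The point $y$ leaves $F^-$ only to join $x$ at $A$ or $B$. There the table gives $\ack^-=\req^-=0$ before the step. It leaves $A$ or $B$ only when $x$ is elsewhere, that is, in row $M$ or $F$. There the table gives $\ack^-=\req^-=1$ before the step. Its destination is then $F^-$, because in row $M$ a move to $B$ would raise its value, and in row $F$ the site $A$ is occupied. In each case the row is preserved.

It follows that $\req^-$ changes only when it equals $\ack^-$. For the stage below, this is the change $(0,0)\to(1,0)$ in row $F$ or $(1,1)\to(0,1)$ in row $B$, and both are allowed. If the stage below is stage $0$, then its four bits were equal, so its word remains monotone.

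\emph{Steps of $x$.} While $\req=1$, the point $x$ can only descend in the order $F,N,A,M,B$. While $\req=0$, its smallest value is at $F$.
\begin{itemize}
\item From $F$, a step needs $\req=1$. Then $v=0^{12}$, so $y$ is at $F^-$ by (E1). The sites $A,M,B$ are occupied, so $x$ goes to $N$, and row $N$ holds.
\item From $N$, the sites $M$ and $B$ are occupied. Entering $A$ needs $u_6=1$. Then $u_2=1$, so $\ack^-=0$ and row $A$ holds.
\item From $A$, the site $B$ is occupied. Entering $M$ needs $u_{11}=1$, so $u_5=\dots=u_{11}=1$. By (E2), $\ack^-=1$ and hence $u_3=0$. Row $M$ holds.
\item From $M$, entering $B$ needs $v_6=1$. Then $v_2=1$, so $\ack^-=0$. Hence $u_9=0$ and $\req^-=0$, and row $B$ holds.
\item From $B$, the only step is to $F$, and it needs $\req=0$. Then $\ack=1$, so $v_5=\dots=v_{12}=1$. By (E2) and (E3), $\ack^-=1$ and $u=0^{11}$. Row $F$ holds.
\end{itemize}

Finally, $\ack$ turns off only while $x$ is at $F$, and turns on only while $x$ is at $B$. So each time it turns on, $x$ has made a new passage through $F,N,A,M,B$. We saw that $\ack^-$ is $0$ when $x$ enters $A$, is $1$ when $x$ enters $M$, and is $0$ when $x$ enters $B$. It is $1$ again when $\ack$ turns on, because then $v_8=1$. So $\ack^-$ turns on at least twice during each such passage.
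\end{proof}

The next lemma shows that the system cannot get stuck early.

\begin{lemma}\label{lem:live}
If a reachable configuration admits no step, then $v_{11}=v_{12}=\req$ in every stage.
\end{lemma}

\begin{proof}
We begin with three observations about a stage $i\ge1$.

First, nothing can obstruct $y$ from joining $x$ at $A$ or $B$, or from returning to $F^-$. So $y$ is with $x$ if $x$ is at $A$ or $B$, and is at $F^-$ otherwise.

Second, if point $0$ of a wire is off, then so are points $1,\dots,4$, because their odd sites are private. If in addition $x$ is not at $S_5$, then neither is $y$, and points $1,\dots,10$ are all off.

Third, suppose that $\req^-=1$. Then $x$ is at $A$ or $B$, and no point of stage $i$ is at $L$. Suppose instead that $\req^-=0$. Then $x$ is at $F$, $N$ or $M$, and each wire is either off through point $10$ or of the form $1^*0^*$. So no point of stage $i$ is at $H$. In both cases, stage $i$ does not obstruct $v_{11}^-$ or $v_{12}^-$ from taking the state $\req^-$.

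We now use induction on the stage. The third observation settles stage $0$. In a later stage we may assume that $v_{11}^-=v_{12}^-=\req^-$.
\begin{itemize}
\item Suppose that $x$ is at $N$ or $M$. Then $\req^-=0$, and the wire starting at the site of $x$ is not obstructed at $L$. It is therefore on through point $6$. So $x$ can step to $A$ or $B$ respectively, a contradiction.
\item Suppose that $x$ is at $A$. Then $\req^-=1$ and $v=0^{12}$, so $u$ is not obstructed at $H$ or $K$. Since $u_6=1$, we get $u_{11}=1$. So $x$ can step to $M$, a contradiction.
\item Suppose that $x$ is at $B$. Then $\req=1$, as otherwise $x$ could step to $F$. The points $u_1,\dots,u_{10}$ and $v_1$ are off, so $u_{11}$ is off as well. Since $\req^-=1$, the wire $v$ is not obstructed at $H$ or $K$. By the third observation for the stage above, if there is one, it is not obstructed at $L^+$ either. As $v_6=1$, we get $v_{11}=v_{12}=1$.
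\item Suppose that $x$ is at $F$. Then $\req=0$, as otherwise $x$ could step to $N$. The wire $v$ is off through point $10$ and is not obstructed at $H^+$. Hence $v_{11}=v_{12}=0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:every}]
Stage $\ell$ always has $\req=1$. By Lemma~\ref{lem:live}, its bit $\ack$ must turn on before a maximal sequence can end. By Lemma~\ref{lem:inv}, the bit $\ack$ of stage $0$ has by then turned on at least $2^\ell$ times.
\end{proof}

\begin{thebibliography}{ABPW17}
\bibitem[ABPW17]{ABPW} O. Angel, S. Bubeck, Y. Peres and F. Wei. Local max-cut in smoothed polynomial time. STOC 2017.
\bibitem[AMR11]{AMR} D. Arthur, B. Manthey and H. R\"oglin. Smoothed analysis of the $k$-means method. \emph{J. ACM} 58(5), 2011.
\bibitem[BDER16]{BDER} S. Bubeck, J. Ding, R. Eldan and M. R\'acz. Testing for high-dimensional geometry in random graphs. \emph{Random Structures \& Algorithms} 49(3), 2016.
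\bibitem[DLS18]{DLS} A. Deshpande, A. Louis and A. Singh. On Euclidean $k$-means clustering with $\alpha$-center proximity. arXiv, 2018.
\bibitem[ER17]{ER} M. Etscheid and H. R\"oglin. Smoothed analysis of local search for the maximum-cut problem. \emph{ACM Trans. Algorithms} 13(2), 2017.
\bibitem[Har75]{Har} J. A. Hartigan. \emph{Clustering Algorithms}. Wiley, 1975.
\bibitem[HW79]{HW} J. A. Hartigan and M. A. Wong. Algorithm AS 136: A $k$-means clustering algorithm. \emph{Applied Statistics} 28(1), 1979.
\bibitem[JL15]{JL} T. Jiang and D. Li. Approximation of rectangular beta-Laguerre ensembles and large deviations. \emph{J. Theoret. Probab.} 28, 2015.
\bibitem[Lue98]{Lue} G. S. Lueker. Exponentially small bounds on the expected optimum of the partition and subset sum problems. \emph{Random Structures \& Algorithms} 12(1), 1998.
\bibitem[MS23]{MS} L. Michel and A. Scott. Superpolynomial smoothed complexity of 3-FLIP in Local Max-Cut. arXiv, 2023.
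\bibitem[MT10]{MT} B. Monien and T. Tscheuschner. On the power of nodes of degree four in the local max-cut problem. CIAC 2010.
\bibitem[MvR24]{MR} B. Manthey and J. van Rhijn. Worst-case and smoothed analysis of the Hartigan--Wong method for $k$-means clustering. STACS 2024.
\bibitem[ST04]{ST} D. A. Spielman and S.-H. Teng. Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time. \emph{J. ACM} 51(3), 2004.
\bibitem[SY91]{SY} A. A. Sch\"affer and M. Yannakakis. Simple local search problems that are hard to solve. \emph{SIAM J. Comput.} 20(1), 1991.
\bibitem[TV10]{TV} M. Telgarsky and A. Vattani. Hartigan's method: $k$-means clustering without Voronoi. AISTATS 2010.
\bibitem[Vat11]{Vat} A. Vattani. $k$-means requires exponentially many iterations even in the plane. \emph{Discrete Comput. Geom.} 45(4), 2011.
\end{thebibliography}
\end{document}
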